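# Approximating a convex hull with k vertices: a logarithmic approximation in every dimension, and nearly matching hardness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given $n$ points in $\mathbb R^d$ and an integer $k$, we seek the polytope with at most $k$ vertices that is closest to their convex hull in Hausdorff distance. We give a deterministic polynomial-time algorithm that uses at most $k$ vertices and has error $O(\log k)$ times the optimum. The factor does not depend on the dimension, the number of points, the diameter, or any condition number. Under a standard complexity assumption, a factor $\Omega(\log k/\log\log k)$ is necessary in Euclidean space, even if $k\operatorname{polylog}k$ vertices are allowed. If the vertices must be input points, a factor $2^{\log^{1-\delta}k}$ is hard to achieve.

## 1. Introduction

Let $P=\{p_1,\dots,p_n\}\subset\mathbb Q^d$ and $K=\operatorname{conv}P$. Let $B$ be a convex body with $0$ in its interior. For a nonempty finite $Q\subseteq K$ put

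$$e(Q)=\min\{\varepsilon\ge0:\ K\subseteq \operatorname{conv}Q+\varepsilon B\},\qquad \mathrm{OPT}_k=\min_{Q\subseteq K,\ |Q|\le k}e(Q).$$

When $B$ is the unit ball of a norm, $e(Q)$ is the Hausdorff distance between $\operatorname{conv}Q$ and $K$. Allowing vertices outside $K$ then changes the optimum by a factor of at most 2, since they can be moved to their nearest points in $K$. This is the convex autoencoding problem of Blum, Har-Peled and Raichel [BHR]. It is also archetypal analysis [CB] with the largest residual as the objective.

### Previous results

Suppose $P$ lies in the Euclidean unit ball and some $k$ input points have error at most $\varepsilon$. The best general bounds I know are those of [BHR]:

| Number of points | Error |
|---|---|
| $O(dk\log k)$, following Clarkson [Cl] | $\varepsilon$ |
| $O(k\log n/(\varepsilon\delta)^2)$ | $(1+\delta)\varepsilon$ |
| $O(k/\varepsilon^{2/3})$ | $O(\varepsilon^{1/3})$ |

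The last row is their main theorem and needs only $\mathrm{OPT}_k\le\varepsilon$. It was extended to conic hulls in [VRR]. In the plane, the best subset can be found exactly [KR]. High-dimensional results that return $k$ points assume that each optimal vertex is far from the hull of the others, and their guarantees depend on that distance [AGKM, BRRT, GL, BKK].

I know of no earlier polynomial-time algorithm for arbitrary dimension that uses $O(k)$ vertices and has error at most $f(k)\,\mathrm{OPT}_k$, for any function $f$.

### New results

We assume that $B$ is given as a projection of a rational polyhedron. This covers $\ell_1$ and $\ell_\infty$. It also covers $\ell_2$, whose ball has such a description of polynomial size up to a factor 2 [BN].

**Theorem 1.** There are an absolute constant $C$ and a deterministic polynomial-time algorithm that, given $P$, $B$ and $k$, finds $Q\subseteq K$ with
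$$|Q|\le k\qquad\text{and}\qquad e(Q)\le C\log(k+1)\,\mathrm{OPT}_k .$$

Let $\mathrm{OPT}^P_k\ge \mathrm{OPT}_k$ be the optimum over subsets of $P$. An *$(\alpha,\beta)$-algorithm* is a randomized polynomial-time algorithm that, for all large $k$, returns at most $\beta k$ points of $K$ with error at most $\alpha\,\mathrm{OPT}^P_k$.

**Theorem 2.** The following hold in the Euclidean norm.

1. Unless $\mathrm{NP}\subseteq\mathrm{BPP}$, there is no $(O(1),O(1))$-algorithm.
2. Unless $\mathrm{NP}\subseteq\mathrm{BPTIME}(n^{O(\log\log n)})$, for every $c>0$ there is $c'>0$ such that no $(c'\log k/\log\log k,\ \log^c k)$-algorithm exists.
3. Unless $\mathrm{NP}\subseteq\mathrm{BPTIME}(2^{\operatorname{polylog}n})$, for every $\delta\in(0,1)$ there is no $(2^{\log^{1-\delta}k},\,2^{\log^{1-\delta}k})$-algorithm whose output is a subset of $P$.

These theorems determine the approximability of the problem up to a factor $O(\log\log k)$. Part 3 shows that Theorem 1 has to use convex combinations of input points. For subsets we can still remove the whole size loss from the main theorem of [BHR].

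**Theorem 3.** Given $P$ in the Euclidean unit ball and $\varepsilon\in(0,1]$ with $\mathrm{OPT}_k\le\varepsilon$, one can find in polynomial time at most $k$ points of $P$ with error at most $7\varepsilon^{1/3}$.

Different choices of $B$ in Theorem 1 give the following, for $k\ge 2$.

- **Nonnegative factorization** ($B$ the $\ell_1$ ball). Suppose every column of a nonnegative matrix is within $\varepsilon$ of the convex hull of some fixed $k$ columns. We find a nonnegative factorization of inner dimension $k$ with column errors $O(\varepsilon\log k)$, with no conditioning assumption.
- **Directional widths** ($B=K-K$, within the affine hull). If $P$ has an $\varepsilon$-kernel of size $k$, we find $k$ points of $K$ that preserve all widths up to a factor $1-O(\varepsilon\log k)$.
- **Few facets** ($B=K$, and polarity). Suppose $\Pi=\{x:\langle p_i,x\rangle\le1\ \forall i\}$ is bounded, and some $k$-facet polytope lies between $\Pi$ and $(1+\varepsilon)\Pi$. If $\varepsilon\log k$ is below a small constant, we find one between $\Pi$ and $(1+O(\varepsilon\log k))\Pi$.

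The constant $C$ from our proof is very large, and we have not tried to optimize it.

### Method and credits

We start from the self-dictionary linear program of [EMOSX, BRRT]; see also [HS]. We read its solution as a Markov chain on $P$ whose expected position barely moves in one step. Section 2 rounds this chain to $O(k)$ distributions. It uses entropy increments, as in [BDKY], and the filtering idea of [LV]. Section 3 reduces $O(k)$ to $k$ with a convex analogue of the center-capturing vertices of [PV].

The hardness proof draws on the layered construction for asymmetric $k$-center [CGH+], on Feige's agreement test [Fe], and on random sparsification to remove short cycles, as in [DKR].

Auxiliary notation is local to each section.

## 2. Rounding a Markov chain

In this section $\|\cdot\|$ is the $\ell_1$ norm, $X_j$ is row $j$ of $X$, and $\mu g=\sum_j\mu_jg(j)$.

**Theorem 4.** Let $k\ge2$ be an integer. Let $X$ be a rational stochastic matrix on a finite set $V$, with $X_{jl}\le y_l$ for all $j,l$ and $\sum_ly_l\le k$. In deterministic polynomial time one can compute at most $130k$ probability vectors on $V$ with the following property. For every $g:V\to[0,\infty)$ such that
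$$\min g=0,\qquad Xg\le g+1,$$
one of these vectors $\mu$ satisfies $\mu g\le\alpha(k)$. Here $\alpha(k)=O(\log k)$ is nondecreasing.

Fix $r=1/400$, $\rho=1/50$ and $\delta=r^2/4$. Let $t$ be a sufficiently large constant multiple of $\lceil\log_2 k\rceil$, so that $2\sqrt{\ln k/t}+2/t\le\delta$. Define
$$q=\sum_{s\ge1}\frac1t\Big(1-\frac1t\Big)^{s-1}X^s=\frac1tX\Big(I-\big(1-\tfrac1t\big)X\Big)^{-1},\qquad \bar q=Xq=qX .$$
The rows of $q$ and $\bar q$ are probability vectors bounded by $y$. For $g$ as in the theorem we have $X^sg\le g+s$. Hence
$$q_j=\tfrac1tX_j+\big(1-\tfrac1t\big)\bar q_j,\qquad q_jg\le g(j)+t. \tag{1}$$

### 2.1 One step changes little

**Lemma 5.** Let $\sigma$ be any distribution on $V$. Draw $c\sim\sigma$, then $j\sim q_c$, then $l\sim X_j$. Let $b_j$ be the conditional law of $c$ given $j$, and $b'_l$ its conditional law given $l$ (arbitrary on null events). Then
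$$\mathbb E\|q_l-q_j\|\le\delta\qquad\text{and}\qquad\mathbb E\|b'_l-b_j\|\le\delta .$$

*Proof.* Put $u=y/\sum_l y_l$. Every probability vector $a\le y$ has $0\le \mathrm{KL}(a\|u)\le\ln k$. Let $\Phi(j)=\mathrm{KL}(q_j\|u)$. By (1) and convexity, $\Phi(j)\le \ln k/t+\mathrm{KL}(\bar q_j\|u)$. Therefore
$$\sum_lX_{jl}\,\mathrm{KL}(q_l\|\bar q_j)=(X\Phi)(j)-\mathrm{KL}(\bar q_j\|u)\le (X\Phi)(j)-\Phi(j)+\frac{\ln k}t .$$
Also $q_c(X\Phi-\Phi)=\frac1t(\bar q_c-X_c)\Phi\le\ln k/t$. So $\mathbb E\,\mathrm{KL}(q_l\|\bar q_j)\le2\ln k/t$. Pinsker's and Jensen's inequalities give $\mathbb E\|q_l-\bar q_j\|\le2\sqrt{\ln k/t}$. Since $\|\bar q_j-q_j\|\le2/t$, the first claim follows.

By (1), the channel $c\to j$ is a mixture of the channel $X$, with weight $1/t$, and the channel $c\to l$. The channel $X$ has mutual information at most $\max_c\mathrm{KL}(X_c\|u)\le\ln k$. Mutual information is convex in the channel, so $I(c;j)\le\ln k/t+I(c;l)$. Since $c\to j\to l$ is a Markov chain,
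$$\mathbb E\,\mathrm{KL}(b_j\|b'_l)=I(c;j\mid l)=I(c;j)-I(c;l)\le\ln k/t .$$
Pinsker's inequality gives the second claim. ∎

**Lemma 6.** Let $\phi,\phi'$ map $V$ into a normed space. Call $j$ *tight* if $\sum_lX_{jl}\|\phi'_l-\phi_j\|\le r/2$. The tight states can be partitioned into at most $2k$ cells, each with a center $z$ such that $\|\phi_j-\phi_z\|\le2r$ throughout the cell.

*Proof.* Take as centers a maximal set of tight states whose $\phi$-values are pairwise more than $2r$ apart. The sets $\{l:\|\phi'_l-\phi_z\|\le r\}$ are disjoint for distinct centers $z$. By Markov's inequality each has $X_z$-mass at least $1/2$, and hence $y$-mass at least $1/2$. ∎

Call $N(z)=\{j:\|q_j-q_z\|\le2r\}$ a *ball*. A probability vector is *local* if it is supported in a ball.

Apply Lemma 6 with $\phi=\phi'=q$. Let $T$ be the set of tight states and $\mathcal C$ the set of centers. By Lemma 5 and Markov's inequality,
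$$|\mathcal C|\le2k,\qquad T\subseteq\bigcup_{c\in \mathcal C}N(c),\qquad q_i(T)\ge\tfrac12\ \text{ for all } i\in V. \tag{2}$$

### 2.2 A linear number of local distributions

**Lemma 7.** One can compute at most $130k$ local probability vectors with the following property. Whenever $c\in \mathcal C$ and $G\subseteq V$ satisfy $q_c(V\setminus G)\le\rho/4$, one of these vectors $\nu$ has $\nu(G)\ge1/2$.

*Proof.* Say that $\nu$ *fits* $(c,S)$ if $q_c(S)>0$ and $\|\nu-q_c(\cdot\mid S)\|\le1/2$. It suffices to give every $c\in \mathcal C$ disjoint sets of total $q_c$-mass at least $\rho$, each fitted by an output vector. Indeed, one of those sets has $q_c(G\mid S)\ge3/4$, and a vector fitting it has $\nu(G)\ge1/2$.

We first build a private solution for each $c$. We then choose shared vectors so that the private solutions still needed have small total size.

*Private solutions.* Fix $c$. Repeatedly pick the ball with the largest uncovered $q_c$-mass, until the covered mass is at least $\rho$. Let $M_c$ be the number of balls picked. By (2), each gains at least $(1/2-\rho)/(2k)\ge1/(8k)$, so $M_c\le8k$. Conditioning $q_c$ on the newly covered parts gives $M_c$ local vectors that suffice for $c$.

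Let $U_c$ initially be the union of the first $M_c-1$ balls. The gains are nonincreasing, so the last one is at most $1/M_c$. Thus initially $q_c(U_c)<\rho$, and
$$q_c(N(z)\setminus U_c)\le1/M_c\quad\text{for all } z\in V. \tag{3}$$
The sets $U_c$ will only grow, so (3) persists.

*Claim.* Let $\sigma$ be a distribution on $\mathcal C$ with $q_c(U_c)\le2\rho$ on its support. We can find a ball $N(z)$, a probability vector $\nu$ supported in it, and sets $S_c\subseteq N(z)\setminus U_c$, such that $\nu$ fits $(c,S_c)$ whenever $S_c\neq\emptyset$, and
$$\sum_c\sigma_c\,q_c(S_c)\ge\kappa:=\frac1{16k}.$$

To prove the claim, let $\pi=\sum_c\sigma_cq_c$, so that $\sigma_cq_c(j)=\pi_jb_j(c)$. Apply Lemma 6 to $\phi_j=(q_j,b_j)$ and $\phi'_l=(q_l,b'_l)$. By Lemma 5, the cells have total $\pi$-mass at least $1-r$. For a cell $D$ with center $z$ define
$$\omega_c(j)=\sigma_cq_c(j)\,\mathbf 1[j\notin U_c],\qquad e_c(D)=\sum_{j\in D}\big|\omega_c(j)-\pi_jb_z(c)\big| .$$
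The sum of $e_c(D)$ over all $c$ and $D$ is at most $2\rho+2r=0.045$. So the cells with $\sum_ce_c(D)>\pi(D)/10$ have total mass at most $0.45$. The cells with $\pi(D)<1/(8k)$ have total mass at most $1/4$. Hence some cell $D\subseteq N(z)$ is of neither kind.

Take $\nu=\pi(\cdot\mid D)$. Put $S_c=D\setminus U_c$ if $\omega_c(D)>4e_c(D)$, and $S_c=\emptyset$ otherwise. In the first case $\nu$ fits $(c,S_c)$, by the inequality
$$\Big\|\frac a{\|a\|}-\frac b{\|b\|}\Big\|\le\frac{2\|a-b\|}{\|a\|}$$
applied to $a=\omega_c|_D$ and $b=b_z(c)\,\pi|_D$. Finally,
$$\sum_c\sigma_cq_c(S_c)\ge\sum_c\big(\omega_c(D)-4e_c(D)\big)\ge\pi(D)-5\sum_ce_c(D)\ge\frac{\pi(D)}2\ge\kappa .$$
This proves the claim.

*Shared vectors.* Initially every $c\in \mathcal C$ is *active* and has weight $w_c=1$. Run $128k$ rounds, stopping early if nothing is active. In each round, apply the claim with $\sigma_c\propto M_cw_c$ on the active centers, and output $\nu$. For each active $c$, put $s_c=q_c(S_c)$ and update
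$$U_c\leftarrow U_c\cup S_c,\qquad w_c\leftarrow w_c\Big(1+\frac{M_c}2(\kappa-s_c)\Big).$$
Deactivate $c$ once its values $s_c$ sum to at least $\rho$. Its sets $S_c$ are disjoint, so it then has what it needs. While $c$ is active, $q_c(U_c)\le2\rho$, as the claim requires.

The weights stay positive by (3). By the claim, the total active weight never increases, so it is at most $2k$. Since $M_cs_c\le1$ and $M_c\kappa\le1/2$, each update factor is at least
$$(1+M_c\kappa/2)(1-M_cs_c/2)\ge\exp\big(M_c(\kappa/4-s_c)\big).$$
A center that is active at the end therefore has $w_c\ge e^{(2-\rho)M_c}\ge M_c$. So the private solutions of all remaining centers contain at most $2k$ vectors in total. Output these as well. ∎

### 2.3 From probability to expectation

Lemma 7 will give a vector under which $g$ is small with probability $1/2$. We need a small expectation, and $g$ may be huge on the other half. Locality lets us remove that half without knowing it.

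**Lemma 8.** Given a local $\nu$, one can compute a probability vector $\mu$ such that $\mu\le8\sum_{j\in G}\nu_jq_j$ coordinatewise, for every $G$ with $\nu(G)\ge1/2$.

*Proof.* Let $\nu$ be supported in $N(z)$, and put
$$H=\Big\{l:\ \sum_j\nu_j|q_j(l)-q_z(l)|\le q_z(l)/4\Big\}.$$
Then $q_z(V\setminus H)\le8r\le1/2$. For $l\in H$ and $\nu(G)\ge1/2$ we have $\sum_{j\in G}\nu_jq_j(l)\ge q_z(l)/2-q_z(l)/4$. Take $\mu=q_z(\cdot\mid H)$. ∎

*Proof of Theorem 4.* Apply Lemma 8 to each vector from Lemma 7, and output the results.

Given $g$, choose $i$ with $g(i)=0$. By (1) and (2), some $j\in T$ has $g(j)\le2t$, and so $q_jg\le3t$. Put $G=\{g\le1200t\}$. Then $q_j(V\setminus G)\le r$. Choose $c\in \mathcal C$ with $j\in N(c)$. Then $q_c(V\setminus G)\le2r=\rho/4$.

By Lemma 7, some $\nu$ has $\nu(G)\ge1/2$. By Lemma 8 and (1), its vector $\mu$ satisfies
$$\mu g\le8(1200t+t)\le10^4t=:\alpha(k).$$

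All computations are rational. Each weight $w_c$ is a product of at most $128k$ factors, each determined by $q$ and a subset of $V$. So all bit lengths are polynomial. ∎

## 3. Proof of Theorem 1

A *deficit* is a function $g(x)=\max_Kf-f(x)$, where $f$ is linear and $\max_Bf\le1$. A deficit is affine, is nonnegative on $K$, and vanishes at some $p_i$. It satisfies $g(x+b)\ge g(x)-a$ for $b\in aB$. By separation, $e(Q)\le a$ if and only if $\min_Qg\le a$ for every deficit $g$.

Assume for now that some $O\subseteq K$ has $|O|\le k$ and $e(O)\le1$. We find at most $k$ points with error $O(\log(k+1))$. Set
$$\alpha=\alpha(k+1),\qquad a_0=2\alpha+1,\qquad A=2\cdot12^{42}a_0,\qquad\theta=6\cdot12^{42}.$$
For $E\subseteq K$ let
$$R(E)=\tfrac12\operatorname{conv}E+\tfrac12K+AB,\qquad R(\emptyset)=\emptyset .$$
Since $\theta a_0/2-A\ge a_0$, every deficit satisfies
$$g>\theta a_0\text{ on }E\quad\Longrightarrow\quad g\ge a_0\text{ on }R(E). \tag{4}$$

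The algorithm starts with $E=\emptyset$ and maintains the invariant
$$|O\cap R(E)|\ge|E| .$$
Each phase either finishes or adds one point to $E$. The constants are the same in all phases, so errors do not accumulate.

If $|E|=k$, then $O\subseteq R(E)$. Every deficit is at most $1<a_0$ somewhere on $O$, so (4) gives $e(E)\le\theta a_0$, and we return $E$. Otherwise put $k'=k-|E|\ge1$ and run the following phase.

### 3.1 Finding $O(k')$ further points

Find nonnegative $X_{ij},y_j,\kappa_i$ such that
$$X_{ij}\le y_j,\qquad\sum_jy_j\le k',\qquad\sum_jX_{ij}+\kappa_i=1,\qquad p_i\in\sum_jX_{ij}p_j+\kappa_iR(E)+B .$$
When $E=\emptyset$, omit the $\kappa_i$ terms. This is a linear program, obtained by homogenizing the description of $R(E)$.

The program is feasible. Write each $p_i$ as a convex combination of $O$ plus an element of $B$. Collect the points of $O\cap R(E)$ into the $\kappa_i$ term. Expand each of the at most $k'$ other points of $O$ as a fixed convex combination of $P$, and let $y$ be the sum of those coefficient vectors.

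Add a state $\partial$ with $X_{i\partial}=\kappa_i$ and $X_{\partial\partial}=y_\partial=1$. Apply Theorem 4 with parameter $k'+1$. For each output $\mu$ with $\mu(\partial)\le1/2$, take the barycenter of $\mu$ conditioned on $P$. Round its convex coefficients to a fixed grid of polynomial bit length, fine enough that the displacement lies in $B\cap(-B)$. This keeps bit lengths bounded across phases. The resulting list $Q\subseteq K$ has at most $260k'$ points.

Treat $E$ and $Q$ as disjoint lists, and put $w=\theta$ on $E$ and $w=1$ on $Q$. Call $Q$ an *$a$-cover* if every deficit has $g(x)\le aw(x)$ for some $x\in E\cup Q$. By separation, this is equivalent to
$$K\subseteq\operatorname{conv}\bigcup_{x\in E\cup Q}\big(x+aw(x)B\big). \tag{5}$$

The list just constructed is an $a_0$-cover. To see this, let $g$ be a deficit with $g>\theta a_0$ on $E$. View it as a function on states, with $g(\partial)=2\alpha$. By (4) and the linear program, $Xg\le g+1$. So some output has $\mu g\le\alpha$. This forces $\mu(\partial)\le1/2$, and the corresponding point of $Q$ has deficit at most $2\alpha+1=a_0$.

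### 3.2 Pruning

**Lemma 9.** Let $Q$ be an $a$-cover with $|Q|\ge2$ and $a_0\le a\le12^{42}a_0$. In polynomial time one can find either

1. a point $o$ such that $R(E\cup\{o\})$ contains a point of $O\setminus R(E)$, or
2. a $12a$-cover of size at most $\frac78|Q|$.

*Proof.* Call $o\in Q$ *redundant* if there is a probability vector $\lambda^o$ on $(E\cup Q)\setminus\{o\}$ with
$$o\in\sum_x\lambda^o_x\big(x+5aw(x)B\big).$$
This is tested by a linear program.

*Case 1: some $o$ is not redundant.* Separation gives a deficit with $g(x)>5aw(x)$ for all $x\in(E\cup Q)\setminus\{o\}$. Choose $o^*\in O$ with $g(o^*)\le1$. By (4), $o^*\notin R(E)$.

By (5), $o^*\in\sum_x\lambda_x(x+aw(x)B)$ for some probability vector $\lambda$. Put $W=\sum_{x\ne o}\lambda_xw(x)$. Then
$$1\ge g(o^*)\ge5aW-a(W+1),$$
so $W\le1/2$ and $\lambda_o\ge1/2$. Hence $o^*\in\frac12o+\frac12K+2aB\subseteq R(E\cup\{o\})$.

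*Case 2: every $o$ is redundant.* Give each pair $\{o,o'\}\subseteq Q$ the weight $\lambda^o_{o'}+\lambda^{o'}_o$. The total weight is at most $|Q|$. Color $Q$ greedily with four colors, each time minimizing the weight to earlier points of the same color. The monochromatic weight is at most $|Q|/4$. So at least half of the points $o$ put $\lambda^o$-mass at most $1/2$ on their own color. Those of the most common color form a set $D$ with
$$|D|\ge|Q|/8,\qquad\lambda^o(D)\le1/2\ \text{ for all }o\in D.$$

Suppose a deficit has $g(x)>12aw(x)$ on all of $(E\cup Q)\setminus D$. Since $Q$ is an $a$-cover, some $o\in D$ has $g(o)\le a$. But
$$g(o)\ge\sum_x\lambda_x^o\big(g(x)-5aw(x)\big)>\tfrac12\cdot7a-\tfrac12\cdot5a=a,$$
a contradiction. So $Q\setminus D$ is a $12a$-cover. ∎

Apply Lemma 9 repeatedly while $|Q|>k'$. On outcome 1, add $o$ to $E$, discard $Q$, and start a new phase. This preserves the invariant. Outcome 2 occurs at most 42 times in a phase, because $260(7/8)^{42}<1$. Once $|Q|\le k'$, return $E\cup Q$. It has at most $k$ points and error at most $12^{42}\theta a_0=O(\log(k+1))$.

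### 3.3 Finding the scale

If $K$ has at most $k$ vertices, return them. Otherwise let $\Delta>0$ be the least $\varepsilon$ such that some vertex lies in the hull of the other vertices plus $\varepsilon B$.

We claim $\mathrm{OPT}_k\ge\Delta/2$. Suppose $e(O)<\Delta/2$, and fix a representation of each point of $O$ as a convex combination of vertices. For each vertex $v$ there is a deficit that vanishes at $v$ and is at least $\Delta$ on the other vertices. So some point of $O$ has weight greater than $1/2$ on $v$. Distinct vertices need distinct points, and hence $|O|>k$.

Thus $\Delta/2\le\mathrm{OPT}_k\le e(\{p_1\})$, and both bounds are computed by linear programs. Run the algorithm with $\varepsilon B$ in place of $B$, for each power of two $\varepsilon\in[\Delta/2,\,2e(\{p_1\})]$. Abandon a run if one of the programs of Section 3.1 is infeasible. There are polynomially many runs, each with at most $k$ phases. One of them has $\mathrm{OPT}_k\le\varepsilon\le2\,\mathrm{OPT}_k$. Evaluate the outputs by linear programming and return the best. ∎

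## 4. Proof of Theorem 3

Let $B$ be a polyhedral body between the Euclidean balls of radii 1 and 2, and put $\gamma=3\varepsilon^{1/3}$. A *move* from $i$ is a probability vector $x$ with $p_i\in\sum_jx_jp_j+\varepsilon B$. Call $p_i$ *sharp* if every move from $i$ has $\sum_jx_j|p_j-p_i|^2\le\gamma^2$. This is tested by a linear program. Output a maximal set of sharp points with pairwise distances greater than $2\gamma$.

*Size.* Represent a sharp point $p_i$ using an optimal set $O$, and expand the points of $O$ over $P$. This gives a move. By Jensen's inequality, some point of $O$ is within $\gamma$ of $p_i$. So the output has at most $k$ points.

*Error.* From each non-sharp point fix a move violating the condition. It satisfies
$$\sum_jx_j|p_j|^2-|p_i|^2\ge\gamma^2-4\varepsilon\ge\gamma^2/2 .$$
Since $|p_j|^2\le1$, the chain that follows these moves reaches a sharp point in expected time at most $2/\gamma^2$. Each step has drift at most $2\varepsilon$. So every $p_i$ is within $4\varepsilon/\gamma^2$ of the hull of the sharp points. The total error is at most $4\varepsilon/\gamma^2+2\gamma\le7\varepsilon^{1/3}$. ∎

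## 5. Hardness

We use the following standard consequence of the PCP theorem and parallel repetition [ALMSS, Ra], applied to the regular clause–variable game of [Fe].

**Label Cover.** For $s\in(0,1/2]$, a 3SAT formula of size $n_0$ can be mapped in time $n_0^{O(\log(1/s))}$ to a biregular bipartite graph on $U\cup Z$ with a surjection $\pi_e:\Sigma\to\Sigma'$ on each edge. Here $1/s\le|\Sigma|\le s^{-O(1)}$. A labeling satisfies $e=uz$ if $\pi_e$ maps the label of $u$ to the label of $z$. If the formula is satisfiable, some labeling satisfies all edges. Otherwise every labeling satisfies at most an $s$ fraction.

**Proposition 10.** Given a formula and integers $L,\beta\ge2$, a randomized reduction produces a Euclidean instance $(P,k)$ such that:

- if the formula is satisfiable, then $\mathrm{OPT}^P_k\le5$;
- otherwise, with probability at least $0.9$, every $Q\subseteq K$ with $|Q|\le\beta k$ has $e(Q)\ge L/24$.

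The running time and $k$ are at most $n_0^{O(\log(\beta L))}(\beta L)^{O(L)}$, and $k\ge L$. If the second property is required only for $Q\subseteq P$, the factor $(\beta L)^{O(L)}$ can be dropped.

*Proof of Theorem 2 from Proposition 10.* The error of a given solution can be estimated within a factor 2 by linear programming. So an $(\alpha,\beta)$-algorithm decides satisfiability whenever $\alpha<L/240$.

For part 1, take $L$ and $\beta$ to be large constants.

For part 2, take $L=\lceil\log n_0\rceil$ and $\beta=\lceil L^{2c}\rceil$. The running time is $n_0^{O_c(\log\log n_0)}$ and $\log k=O_c(L\log L)$. So for large $n_0$ we have $\log^ck\le\beta$ and $\log k/\log\log k=O_c(L)$.

For part 3, use the subset version with $\beta=L=2^{\lceil(\log n_0)^{2/\delta}\rceil}$. Then $\log k=O((\log n_0)^{1+2/\delta})$, so $2^{\log^{1-\delta}k}=L^{o(1)}$. ∎

The rest of this section proves the proposition.

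### 5.1 Construction

Set
$$\eta=\frac1{8L},\quad R=16L,\quad\lambda=8\beta L,\quad\lambda'=\frac{16R\lambda}\eta,\quad s=\frac{\eta}{16R^2\lambda'^2}.$$
Take a Label Cover instance with soundness $s$, and put
$$m=24|\Sigma|/\eta,\qquad T=2(mR|\Sigma|)^L,\qquad M=100|U||\Sigma|T^4 .$$
In the subset version take $M=1$ instead.

*The layered graph.* There are layers $V_0,\dots,V_L$ of *nodes*. Each is a copy of $U\times\Sigma\times[M]$ and has size $N=|U||\Sigma|M$. Nodes of $V_0$ are *roots*.

A *star* consists of a uniform $z\in Z$ and $R$ independent uniform edges at $z$. Each node $x\in V_r$ with $r<L$ draws $m$ stars. Let $e_{hj}$ be edge $j$ of its star $h$, and let $u_{hj}\in U$ be the endpoint of that edge. For every *slot* $(h,j,a)\in[m]\times[R]\times\Sigma$, the node draws a uniform index $\xi\in[M]$ and gets the child
$$x[h,j,a]=(u_{hj},a,\xi)\in V_{r+1}.$$
All these draws are independent. For a function $v$ on the next layer define
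$$F_x(v)=\operatorname*{avg}_{h\in[m]}\ \max_{c\in\Sigma'}\ \operatorname*{avg}_{j\in[R]}\ \max_{a:\,\pi_{e_{hj}}(a)=c}\ v\big(x[h,j,a]\big).$$
The map $F_x$ is monotone and commutes with adding constants.

*Rules.* View $F_x$ as a formula of depth four whose output gate is $x$ and whose leaves are the children of $x$. Let $W$ consist of all nodes, all other gates, and a sink $*$. A *rule* is a pair $(w,\omega)$, with $w\in W$ and $\omega$ a probability vector on $W$. The rules are as follows.

- An average gate has one rule, the average of the point masses at its inputs.
- A max gate has one rule for each input, the point mass at that input.
- A node of $V_L$ has one rule, the point mass at $*$.

Let $\Gamma$ be the number of rules, and put $\Lambda=L(|W|+\Gamma)$.

*The points.* Take orthonormal vectors $\mathbf e_w$ for $w\in W$, $\mathbf f_\gamma$ for $\gamma\in[\Gamma]$, and $\mathbf e_0$. Identify $\omega$ with $\sum_w\omega_w\mathbf e_w$. The set $P$ consists of
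$$p_{x,\gamma}=\Lambda(\mathbf e_x+\mathbf f_\gamma)\quad(x\text{ a node or }*,\ \gamma\in[\Gamma])$$
and, for each rule,
$$b_{w,\omega}=6\Lambda\big(\Lambda(\mathbf e_w-\omega)+\mathbf e_0\big).$$
We call the points $p_{\cdot,\gamma}$ *copy $\gamma$*. Set
$$k=\Gamma\big((L+1)N/|\Sigma|+2\big).$$
The size bounds in the proposition follow from these choices.

### 5.2 Completeness

Fix a labeling that satisfies all edges. Select all points $b_{w,\omega}$. In each copy select the sink and every node $(u,a,\xi)$ for which $a$ is the label of $u$. This selects $k$ points.

From any node $x$, follow the rules to the next layer, choosing according to the labeling at max gates. From $V_L$, go to the sink. This takes at most four steps and ends at a selected node or the sink. Telescoping gives
$$p_{x,\gamma}=\bar p+\frac1{6\Lambda}\sum\theta_{w,\omega}\,b_{w,\omega}-\Theta\,\mathbf e_0 .$$
Here $\theta_{w,\omega}$ is the probability of using the rule, $\Theta=\sum\theta_{w,\omega}\le4$, and $\bar p$ is a convex combination of selected points of copy $\gamma$.

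Drop the last term and multiply $\bar p$ by $1-\Theta/(6\Lambda)$. The result is a convex combination of selected points. Since $|\bar p|\le\sqrt2\Lambda$, it is within $4+4\sqrt2/6<5$ of $p_{x,\gamma}$.

### 5.3 Two properties of the random graph

From now on the formula is unsatisfiable.

**Lemma 11.** With probability at least $0.99$, the following holds for all $r<L$ and all $S\subseteq V_{r+1}$ with $|S|\le\lambda N/|\Sigma|$. At most $\lambda N/(2|\Sigma|)$ nodes $x\in V_r$ have $F_x(\mathbf 1_S)>\eta$.

*Proof.* Fix $r$ and $S$. Let $d(u,a)$ be the fraction of $\xi$ with $(u,a,\xi)\in S$. The average over $u$ of $\sum_ad(u,a)$ is at most $\lambda$. Call $u$ *light* if this sum is at most $\lambda'$.

Call a star *bad* if two of its slots $(j,a)$ and $(j',a')$, with $j\ne j'$ and $\pi_{e_j}(a)=\pi_{e_{j'}}(a')$, both lead into $S$.

Give each $u$ a distribution on labels that, if $u$ is light, puts mass at least $d(u,a)/\lambda'$ on each $a$. Label $U$ from these distributions. Label each $z$ by picking a random incident edge and projecting a fresh sample from the distribution of its other endpoint. This labeling satisfies at most an $s$ fraction of the edges in expectation. So for two edges $e=uz$ and $e'=u'z$ in distinct positions of a star,
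$$\mathbb E\Big[\mathbf 1[u,u'\text{ light}]\sum_{\pi_e(a)=\pi_{e'}(a')}d(u,a)\,d(u',a')\Big]\le\lambda'^2s .$$
A star is therefore bad with probability at most $R\lambda/\lambda'+R^2\lambda'^2s=\eta/8$.

A star that is not bad has value at most $1/R=\eta/2$ in $F_x(\mathbf 1_S)$. Thus $F_x(\mathbf 1_S)>\eta$ requires at least $\eta m/2=12|\Sigma|$ bad stars. By the Chernoff bound this has probability at most $(e/4)^{12|\Sigma|}\le e^{-4|\Sigma|}$, independently for different $x$.

The probability that this happens at $N/|\Sigma|$ or more nodes is at most $2^Ne^{-4N}$. A union bound over $r$ and $S$ gives $L4^Ne^{-4N}\le0.01$, since $N\ge1/s\ge16L$. ∎

Let $D(x)$ be the set of nodes reachable from $x$, including $x$. Call a root $i$ *clean* if:

- (a) distinct slots of nodes in $D(i)$ lead to distinct nodes, so that $D(i)$ is a tree;
- (b) for every root $i'$, the set $D(i)\cap D(i')$ is empty or equals $D(z)$ for some node $z$.

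**Lemma 12.** For $M=100|U||\Sigma|T^4$, with probability at least $0.96$, at least half of the roots are clean.

*Proof.* Condition on all stars, so that only the indices $\xi$ are random. Exploring from a root reveals at most $T$ nodes and $T$ slots. A new slot leads into a given set of at most $T$ nodes with probability at most $T/M$. So (a) fails with probability at most $T^2/M\le0.01$.

After revealing $D(i)$, explore from a root $i'\ne i$ without expanding nodes of $D(i)$. If at most one explored slot leads into $D(i)$, then (b) holds for $i'$. Two such slots occur with probability at most $T^2(T/M)^2$. Summing over $i'$ gives $NT^4/M^2=0.01$.

So each root is unclean with probability at most $0.02$. Apply Markov's inequality. ∎

### 5.4 Soundness

Assume the conclusions of Lemmas 11 and 12. The subset version needs only Lemma 11. Let $Q\subseteq K$ have at most $\beta k$ points, and represent each by a distribution $\mu$ on $P$. By averaging, there is a copy $\gamma$ on which at most
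$$\beta k/\Gamma\le\lambda N/(2|\Sigma|)$$
of these distributions have mass greater than $3/4$. Identify each node with its point in this copy.

*Marking.* For each $\mu$, if some clean root $i_\mu$ has $\mu(D(i_\mu))>3/4$, fix one such root. Mark every $z\in D(i_\mu)$ with $\mu(D(z))>1/2$. By (a), each $\mu$ marks at most one node per layer. In the subset version, instead mark the nodes that belong to $Q$. In both versions each layer has at most $\lambda N/(2|\Sigma|)$ marks.

*Most roots have small value.* Define $v^*$ backward through the layers. It is $1$ on marked nodes, $0$ on unmarked nodes of $V_L$, and $F_x(v^*)$ on all other nodes $x$.

Let $S_L$ be the set of marked nodes of $V_L$. For $r<L$, let $S_r$ consist of the nodes $x\in V_r$ that are marked or have $F_x(\mathbf 1_{S_{r+1}})>\eta$. By Lemma 11 and backward induction,
$$|S_r|\le\lambda N/|\Sigma|<N/2,\qquad v^*\le\mathbf 1_{S_r}+(L-r)\eta\ \text{ on }V_r .$$
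Choose a root $i\notin S_0$. In the general version choose it clean, using Lemma 12. Then $v^*(i)\le1/8$.

*Handling convex combinations.* In the subset version let $v=v^*$. In the general version, set $v=1$ outside $D(i)$ and on $D(z)$ for every marked $z\in D(i)$, and set $v=v^*$ on the remaining nodes. Since $D(i)$ is a tree, each child of a remaining node is remaining or marked, so $v=v^*$ on those children. In both versions,
$$0\le v\le1,\qquad v(i)\le1/8,\qquad F_x(v)\le v(x)\ \text{ for all nodes }x\notin V_L. \tag{6}$$

Call a point of $P$ *low* if it is a node $x$ of copy $\gamma$ with $v(x)<1$. We claim that every $\mu$ has mass at most $3/4$ on low points.

In the subset version no point of $Q$ is low. In the general version all low points lie in $D(i)$, so we may assume $\mu(D(i))>3/4$. Then $i_\mu$ exists, and $D(i)\cap D(i_\mu)$ has mass greater than $1/2$. By (b), this intersection is $D(z)$ for some $z$. The node $z$ is marked and lies in $D(i)$, so no point of $D(z)$ is low. This proves the claim.

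*A separating functional.* Define $g:W\to[0,2L]$ as follows. Put $g(*)=L$, and $g(x)=r+Lv(x)$ for $x\in V_r$. On a non-output gate of the formula at $x\in V_r$, let $g$ be $r+1$ plus $L$ times the value of that gate on input $v$. By (6), every rule satisfies $\omega g\le g(w)+1$.

Define a linear functional $G$ by
$$G(\mathbf e_w)=g(w)/\Lambda,\qquad G(\mathbf f_\gamma)=0,\qquad G(\mathbf f_{\gamma'})=L/\Lambda\ \ (\gamma'\ne\gamma),\qquad G(\mathbf e_0)=2 .$$
Then $|G|^2\le4+4L^2(|W|+\Gamma)/\Lambda^2\le9$. For every rule,
$$G(b_{w,\omega})=6\Lambda\big(g(w)-\omega g+2\big)\ge L.$$
So $G\ge0$ on $P$, and $G\ge L$ on every point of $P$ that is not low. By the claim, $G\ge L/4$ on $\operatorname{conv}Q$. But $G(p_{i,\gamma})=Lv(i)\le L/8$. Hence $p_{i,\gamma}$ is at distance at least $L/24$ from $\operatorname{conv}Q$. This proves Proposition 10. ∎

## References

- [AGKM] S. Arora, R. Ge, R. Kannan, A. Moitra. Computing a nonnegative matrix factorization – provably. STOC 2012.
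- [ALMSS] S. Arora, C. Lund, R. Motwani, M. Sudan, M. Szegedy. Proof verification and the hardness of approximation problems. J. ACM 45, 1998.
- [BDKY] I. Benjamini, H. Duminil-Copin, G. Kozma, A. Yadin. Disorder, entropy and harmonic functions. Ann. Probab. 43, 2015.
- [BHR] A. Blum, S. Har-Peled, B. Raichel. Sparse approximation via generating point sets. SODA 2016; arXiv:1507.02574.
- [BKK] C. Bhattacharyya, R. Kannan, A. Kumar. Random separating hyperplane theorem and learning polytopes. arXiv:2307.11371.
- [BN] A. Ben-Tal, A. Nemirovski. On polyhedral approximations of the second-order cone. Math. Oper. Res. 26, 2001.
- [BRRT] V. Bittorf, B. Recht, C. Ré, J. Tropp. Factoring nonnegative matrices with linear programs. NIPS 2012.
- [CB] A. Cutler, L. Breiman. Archetypal analysis. Technometrics 36, 1994.
- [CGH+] J. Chuzhoy, S. Guha, E. Halperin, S. Khanna, G. Kortsarz, R. Krauthgamer, J. Naor. Asymmetric $k$-center is $\log^* n$-hard to approximate. J. ACM 52, 2005.
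- [Cl] K. Clarkson. Algorithms for polytope covering and approximation. WADS 1993.
- [DKR] M. Dinitz, G. Kortsarz, R. Raz. Label cover instances with large girth and the hardness of approximating basic $k$-spanner. ICALP 2012.
- [EMOSX] E. Esser, M. Möller, S. Osher, G. Sapiro, J. Xin. A convex model for nonnegative matrix factorization and dimensionality reduction on physical space. IEEE Trans. Image Process. 21, 2012.
- [Fe] U. Feige. A threshold of $\ln n$ for approximating set cover. J. ACM 45, 1998.
- [GL] N. Gillis, R. Luce. Robust near-separable nonnegative matrix factorization using linear optimization. arXiv:1302.4385.
- [HS] H. Huang, B. Slomka. Approximations of convex bodies by measure-generated sets. arXiv:1706.07112.
- [KR] G. Klimenko, B. Raichel. Fast and exact convex hull simplification. FSTTCS 2021.
- [LV] J.-H. Lin, J. Vitter. Approximation algorithms for geometric median problems. Inform. Process. Lett. 44, 1992.
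- [PV] R. Panigrahy, S. Vishwanathan. An $O(\log^* n)$ approximation algorithm for the asymmetric $p$-center problem. J. Algorithms 27, 1998.
- [Ra] R. Raz. A parallel repetition theorem. SIAM J. Comput. 27, 1998.
- [VRR] G. Van Buskirk, B. Raichel, N. Ruozzi. Sparse approximate conic hulls. NIPS 2017.
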